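\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\ct}{\tilde c}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\begin{center}
{\Large\bf Rational vertex operator algebras\\[4pt]
with bounded effective central charge}
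\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The representation theory and the symmetry of a strongly rational vertex
operator algebra $V$ are bounded in terms of its effective central charge
$\ct$, for all values of $\ct$. We assume a primitivity condition, which
holds whenever the irreducible modules other than $V$ have positive weights.
If $N$ is the common denominator of the conformal weights, then the global
dimension of the module category divides
$(N\prod_{p|N}p^{1/(p-1)})^{\ct}$. This is sharp at every prime. For odd
$p$ the group of simple currents has $p$-rank at most $p\ct/(p-1)$. In the
case of positive weights every finite group of automorphisms of $V$ is
generated by at most $4c+1$ elements. It is also proved that only finitely
many modular tensor categories occur once $\ct$ and the number of distinct
conformal weights below $c/24$ are bounded.
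\end{abstract}

\section{Introduction}

The classification of rational vertex operator algebras has proceeded in
order of the effective central charge $\ct$. Dong and Zhang \cite{DZ} showed
that a rational, $C_2$-cofinite algebra with $c=\ct<1$ extends a Virasoro
minimal model (see also \cite{Ma}, \cite{DL}). The case $c=\ct=1$ was
settled recently in \cite{GR} and \cite{X}. Beyond this range the
classification results fix in advance the number of irreducible modules or
of characters (see \cite{MMS}, \cite{R} and the introduction of \cite{GR}).
The program rests on the expectation that $\ct$ limits the size of a vertex
operator algebra as the rank limits the size of a lattice. In this paper we
prove several precise forms of this expectation, with no restriction on
$\ct$.

For a lattice vertex operator algebra $V_L$, the number $\ct$ is the rank of
$L$. The irreducible modules form the group $L^*/L$, which is generated by
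$\ct$ elements and has order dividing $N^{\ct}$, where $N$ is the level of
$L$. For a general strongly rational $V$ the discriminant group is replaced
by a modular tensor category $\CC_V$ \cite{H}, its order by the global
dimension $\dim\CC_V$, and the level by the common denominator $N$ of the
conformal weights. Dong and Mason \cite{DM} proved that the Lie algebra
$V_1$ has rank at most $\ct$, but this gives no information when $V_1=0$.
It is also known that $\dim\CC_V$ and $N$ have the same prime divisors
\cite{BNRW}. As far as we know, the size of $\CC_V$ has not been related to
the size of $\ct$ in general.

Our first result (Theorem \ref{tdim}) is that
\[
\dim\CC_V\quad\text{divides}\quad
\Big(N\prod_{p|N}p^{1/(p-1)}\Big)^{\ct}
\]
in the ring of algebraic integers. The same holds for every modular
subcategory, with its own $N$. The right side therefore bounds the number of
irreducible modules, and a modular category imposes a lower bound on the
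effective central charge of any algebra realizing it. The two sides agree up
to a unit for the Virasoro algebras $L(c_{2,p},0)$, $p\ge5$ prime.

The second result (Theorems \ref{tsc} and \ref{taut}) does not involve $N$.
The group of simple currents of $V$ has $p$-rank at most $p\ct/(p-1)$ for
odd $p$, and $2$-rank at most $4\ct$. If the modules have positive weights,
the same numbers bound the number of generators of any finite $p$-group of
automorphisms. This carries the inequality of \cite{DM} from tori to finite
groups, and is an analogue of the theorem of Mann and Su \cite{MS} on group
actions on manifolds.

The third result (Theorems \ref{tlevel} and \ref{tfin}) is a finiteness
theorem. If we bound $\ct$ and the number of distinct conformal weights less
than $c/24$, then $N$ and the number of irreducible modules are bounded, and
only finitely many categories occur. Nothing is assumed about the
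multiplicities of these weights or about the weights above $c/24$.

In \cite{DZ} and \cite{DM}, the fact that $\eta^{\ct}$ times a character is
holomorphic at every cusp is used to bound the growth of Fourier
coefficients. Our main idea is to use the same fact to bound their
denominators at the cusp $0$, where the global dimension appears. Such
estimates for modular forms go back to Deligne and Rapoport \cite{DR} (see
\cite{CNS} for higher levels). We prove the version we need directly. The
other main inputs are the congruence property \cite{B}, \cite{NS},
\cite{DLN} and the generalized Frobenius--Schur indicators of Ng and
Schauenburg \cite{NS}. The finiteness theorem also uses Selberg's eigenvalue
bound \cite{S} and rank-finiteness \cite{BNRW}.

Two limitations should be stated. Except in Theorem \ref{tlevel}, we assume
that $V$ is primitive in the sense of Section 2. This is automatic under the
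usual hypothesis of positive weights, and we know no algebra for which it
fails. Also, we bound and count categories. We do not list the vertex
operator algebras with $\ct>1$ that realize them.

\section{Rational vertex operator algebras}

In this section we fix notation and state the results on modular categories
that we use.

Throughout, $V\ne\C$ is \emph{strongly rational}, that is, simple, of CFT
type, self-dual, rational and $C_2$-cofinite. Let $M^0=V,M^1,\dots,M^{r-1}$
be its irreducible modules, with conformal weights $\lambda_i$ and
characters
\[
\chi_i(\tau)=\tr_{M^i}q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]
The $\chi_i$ are holomorphic on the upper half plane $\HH$ \cite{Z}. The
numbers $c$ and $\lambda_i$ are rational \cite{DLM}, and
$\ct=c-24\min_i\lambda_i$ is positive \cite{DM}. The $V$-modules form a
modular category $\CC_V$ \cite{H}.

Let $\CC$ be any modular category (see \cite{EGNO}), with simple objects
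$X_0=\1,X_1,\dots$, dimensions $d_i$ and twists $\theta_i$. The $d_i$ are
nonzero totally real algebraic integers. Put $\dim\CC=\sum d_i^2$, and let
$N(\CC)$ be the least common multiple of the orders of the $\theta_i$. Thus
$N(\CC_V)$ is the common denominator of the $\lambda_i$. After rescaling,
the modular data of $\CC$ define a unitary representation $\rho$ of
$SL(2,\Z)$. We write $S,T$ for the usual generators and $s=\rho(S)$. For
$\CC_V$ we take Zhu's representation, which is of this form by \cite{H} and
\cite{DLN}. With $(f|\gamma)(\tau)=f(\gamma\tau)$ we then have
\begin{equation}\label{zhu}
\chi_i|\gamma=\sum_j\rho(\gamma)_{ij}\chi_j,\qquad
s_{0j}=s_{00}d_j,\qquad s_{00}^2=1/\dim\CC_V .
\end{equation}

\begin{prop}[\cite{NS}, \cite{DLN}]\label{cong}
Let $N=N(\CC)$ and let $N_1$ be the order of $\rho(T)$.

(i) $N$ divides $N_1$, and $\rho$ factors through $SL(2,\Z/N_1\Z)$.

(ii) If $\gamma\in\Gamma_0(N)$, then $\rho(\gamma)$ is a monomial matrix.

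(iii) The entries of $\rho(\gamma)$ lie in $\Q(\zeta_{N_1})$. The
automorphism $\sigma_a:\zeta_{N_1}\mapsto\zeta_{N_1}^a$ sends $\rho(\gamma)$
to $\rho(\gamma^{(a)})$, where $\gamma^{(a)}$ is obtained from $\gamma$ by
multiplying the upper right entry by $a$ and the lower left entry by
$a^{-1}$ modulo $N_1$.
\end{prop}

Part (ii) combines two facts from these papers: $\Gamma(N)$ acts by scalars,
and diagonal matrices modulo $N_1$ act by signed permutations. Part (iii)
follows from the cases $\gamma=S,T$, which are the Galois symmetry of
\cite{DLN}.

Let $\Lambda_k$ be the diagonal matrix with entries $s_{kj}/s_{0j}$. By the
Verlinde formula, $s\Lambda_ks^{-1}$ is the fusion matrix of $X_k$. Set
\[
W_k(\gamma)=\rho(\gamma)^{-1}\Lambda_k\rho(\gamma).
\]
For a simple object $Z$ of the Drinfeld center of $\CC$, an object $X$ and
$m>0$, the rotation operator $E$ on $\Hom(Z,X^{\otimes m})$ is defined in
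\cite{NS}. It comes from an isomorphism
$\Hom(Z,X\otimes Y)\to\Hom(Z,Y\otimes X)$ that is natural in $Y$, and $E^m$
is a scalar root of unity. The traces of the powers of $E$ are the
generalized Frobenius--Schur indicators. Their $SL(2,\Z)$-equivariance,
applied to the center $\CC\boxtimes\CC^{\rm rev}$, gives the following.

\begin{prop}[\cite{NS}]\label{ind}
Let $\gamma$ have bottom row $(m,l)$ with $m>0$. Every entry of
$W_k(\gamma)$ is the trace of $E^{\pm l}$ on a space $\Hom(Z,X^{\otimes m})$,
where $X$ is $X_k$ or its dual.
\end{prop}

We can always arrange $m>0$ by multiplying $\gamma$ by an element of any
given principal congruence subgroup. So all entries of all $W_k(\gamma)$ are
algebraic integers. The only nonzero entry of $\sum_kd_k\Lambda_k$ is
$\dim\CC$, in position $(0,0)$. Hence
\begin{equation}\label{tv}
\dim\CC\cdot|\rho(\gamma)_{0i}|^2=\sum_kd_k\,W_k(\gamma)_{ii}.
\end{equation}

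We say that $x$ \emph{divides} $y$ if $y/x$ is an algebraic integer. Let $w$
be a valuation of $\overline\Q$ with $w(p)=1$ for a prime $p$. For a Laurent
series $f$ in a root of $q$, with coefficients in a number field and bounded
denominators, let $w(f)$ be the least valuation of a coefficient. By Gauss's
lemma, $w(fg)=w(f)+w(g)$.

We call $V$ \emph{positive} if $\lambda_i>0$ for all $i\neq0$. In that case
$c=\ct$. We call $V$ \emph{primitive} if $w(\sum_id_i\chi_i)=0$ for every
$w$. A positive $V$ is primitive, since the first coefficient of this series
is $1$. Every minimal model $L(c_{a,b},0)$ is primitive, since the first
coefficient is the unit
$\pm\sin\frac\pi a\sin\frac\pi b/(\sin\frac{\pi b}a\sin\frac{\pi a}b)$.
Tensor products of primitive algebras are primitive.

\section{The global dimension}

For a positive integer $n$ put
\[
\hat n=n\prod_{p|n}p^{1/(p-1)}.
\]
We first estimate the denominators of a character at the cusp $0$.

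\begin{lem}\label{den}
For every $n\geq1$ and every $w$,
\[
w(\chi_0|S)\ \ge\ \min_{\gamma\in\Gamma_0(n)}w(\chi_0|\gamma)
-\frac{\ct}{2}\,w(\hat n).
\]
\end{lem}

\begin{proof}
We may assume $n>1$. With $\Delta=\eta^{24}$, Euler's function $\varphi$ and
the M\"obius function $\mu$, set
\[
t(\tau)=\Delta(\tau)^{\varphi(n)}\prod_{d|n}\Delta(d\tau)^{-d\mu(n/d)}.
\]
Since $\sum_{d|n}d\mu(n/d)=\varphi(n)$, this is a modular function on
$\Gamma_0(n)$, holomorphic on $\HH$. If $\gamma$ has lower left entry $m$,
then the order of $t|\gamma$ in $q$ is
\[
\varphi(n)-\sum_{d|n}\mu(n/d)\gcd(m,d)^2 .
\]
The sum vanishes unless $n|m$, and in that case it exceeds $\varphi(n)$. So
$t|\gamma$ has order $\varphi(n)$ for $\gamma\notin\Gamma_0(n)$, and
$t\in q^{-k}(1+q\Z[[q]])$ for some $k>0$. We also have
$\Delta(-d/\tau)=(\tau/d)^{12}\Delta(\tau/d)$ and
$\prod_{d|n}d^{\,d\mu(n/d)}=\hat n^{\varphi(n)}$. Therefore
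\begin{equation}\label{tS}
w(t|S)=12\varphi(n)w(\hat n)\ge0 .
\end{equation}

Let $f$ be the multiple of $\chi_0$ by an algebraic number chosen so that
the minimum of $w(f|\gamma)$ over $\Gamma_0(n)$ is $0$. Choose positive
integers $a,b$ with $a\ct/24=b\varphi(n)$, and put $g=f^at^b$. By
\eqref{zhu}, every $f|\gamma$ has order at least $-\ct/24$. So $g|\gamma$
has no pole at $q=0$ for $\gamma\notin\Gamma_0(n)$.

Let $h$ be an elementary symmetric function of the finite set
$\{g|\gamma:\gamma\in\Gamma_0(n)\}$. It is a function on $X_0(n)$ with no
pole outside $\infty$. Its expansion lies in $\OO((q))$, where $\OO$ is the
valuation ring of $w$ in a number field. Consider the characteristic
polynomial of $h$ in the extension $\C(X_0(n))/\C(t)$. Its coefficients lie
in $\C[t]$, because $h$ is finite wherever $t$ is. The only pole of $t$ is
$\infty$, so this polynomial can be computed in the extension
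$\C((q))/\C((t^{-1}))$. Now $1,q,\dots,q^{k-1}$ is a basis of $\OO((q))$
over $\OO((t^{-1}))$. Hence the coefficients lie in
$\C[t]\cap\OO((t^{-1}))=\OO[t]$.

Thus each $h$, and therefore $g$, is integral over $\OO[t]$. Apply $S$ to a
monic equation for $g$. By \eqref{tS} its coefficients then have nonnegative
valuation, so
\[
0\le w(g|S)=a\,w(f|S)+12b\varphi(n)w(\hat n)
=a\Big(w(f|S)+\frac{\ct}2w(\hat n)\Big).\qedhere
\]
\end{proof}

The next lemma turns divisibility in $\CC_V$ into a lower bound for $\ct$.

\begin{lem}\label{key}
Let $V$ be primitive and let $x\ne0$ be an algebraic number. Suppose that
$x$ divides $\dim\CC_V\cdot|\rho(\gamma)_{0i}|^2$ for all $i$ and all
$\gamma\in\Gamma_0(n)$. Then $x$ divides $\hat n^{\ct}$.
\end{lem}

\begin{proof}
Fix $w$ with $w(p)=1$. Write $N_1=p^jN'$ with $p\nmid N'$. Replacing $n$ by
$nN'$ preserves the hypothesis and does not change $w(\hat n)$, so assume
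$N'|n$. Choose $a\equiv-1\pmod{p^j}$ with $a\equiv1\pmod{N'}$. Then
$\sigma_a$ lies in the inertia group at $p$, and so it preserves $w$.

Let $\gamma\in\Gamma_0(n)$. The matrices $\gamma^{(-1)}$ and $\gamma^{(a)}$
agree modulo $p^j$. Modulo $N'$ they are upper triangular with the same
diagonal. So $\gamma^{(-1)}=\gamma^{(a)}T^y$ for some $y$. By Proposition
\ref{cong}(iii), the complex conjugate of $\rho(\gamma)_{0i}$ is a root of
unity times $\sigma_a(\rho(\gamma)_{0i})$. Hence
\[
2w(\rho(\gamma)_{0i})=w(|\rho(\gamma)_{0i}|^2)\ge w(x)-w(\dim\CC_V),
\]
and the same lower bound holds for $2w(\chi_0|\gamma)$. On the other hand,
\eqref{zhu} and primitivity give $2w(\chi_0|S)=-w(\dim\CC_V)$. Lemma
\ref{den} now gives $w(x)\le\ct\,w(\hat n)$.
\end{proof}

\begin{thm}\label{tdim}
Let $V$ be primitive. Let $\DD$ be a modular subcategory of $\CC_V$, for
example $\CC_V$ itself, and let $N=N(\DD)$. Then $\dim\DD$ divides
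$\hat N^{\ct}$.
\end{thm}

\begin{proof}
By \cite{Mu}, $\CC_V\simeq\DD\boxtimes\DD'$ with $\DD'$ modular. So
$\rho(\gamma)$ equals $\rho_{\DD}(\gamma)\otimes\rho_{\DD'}(\gamma)$ up to a
scalar of absolute value one. For $\gamma\in\Gamma_0(N)$, the entries of
$\rho_\DD(\gamma)$ have absolute value $0$ or $1$ by Proposition
\ref{cong}(ii). By \eqref{tv}, $\dim\DD'\cdot|\rho_{\DD'}(\gamma)_{0j}|^2$
is an algebraic integer. So Lemma \ref{key} applies with $x=\dim\DD$ and
$n=N$.
\end{proof}

\begin{coro}\label{rank}
If $V$ is primitive and $N=N(\CC_V)$, then $V$ has at most $\hat N^{\ct}$
irreducible modules.
\end{coro}

\begin{proof}
For every Galois automorphism $\sigma$ we have
$\sigma(\dim\CC_V)\ge r(\prod_i\sigma(d_i)^2)^{1/r}$. Each $d_i^2$ has norm
at least $1$, so the geometric mean of the conjugates of $\dim\CC_V$ is at
least $r$. A power of $\hat N^{\ct}$ is a rational integer, so by Theorem
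\ref{tdim} this mean is at most $\hat N^{\ct}$.
\end{proof}

We remark that Theorem \ref{tdim} is sharp at every prime. For a prime
$p\ge5$, the algebra $L(c_{2,p},0)$ has $N=p$, $\ct=1-3/p$ and global
dimension $p/(4\sin^2\frac{2\pi}p)$. This dimension is a unit times
$p^{(p-3)/(p-1)}=\hat N^{\ct}$. For $L(c_{2,9},0)$ both sides are $3^{5/3}$
up to a unit. For $V_{\Z\alpha}^+$ with $(\alpha,\alpha)=8$ we have $\ct=1$,
$N=16$ and global dimension $32=\hat N$.

As an example, if $V$ is primitive and $\CC_V$ contains a product of $k$
Fibonacci or Lee--Yang categories, then $\ct\ge2k/5$, with equality for
$L(c_{2,5},0)^{\otimes k}$. One cannot replace $\ct$ by $c$, since
$L(c_{2,5},0)^{\otimes20k}\otimes V_{E_8}^{\otimes11k}$ has $c=0$, $N=5$ and
$2^{20k}$ irreducible modules.

\section{Simple currents and automorphisms}

In this section $p$ is a prime and $A$ is an elementary abelian $p$-group of
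simple currents of $V$, that is, of invertible objects of $\CC_V$. It acts
on the simple objects by $X_{ak}=X_a\otimes X_k$. We evaluate \eqref{tv} one
orbit at a time.

\begin{lem}\label{diag}
If $a\in A$ and $\gamma\in\Gamma_0(p)$, then $W_a(\gamma)$ is diagonal.
\end{lem}

\begin{proof}
Let $P$ be the permutation matrix of fusion with $X_a$, and let
$Q=\Lambda_a$. Write $\sim$ for equality up to a scalar. The double braiding
of $X_a$ with $X_j$ is $\theta_{aj}/\theta_a\theta_j$. This gives $PQ\sim QP$
and $\rho(T)^{-1}P\rho(T)\sim PQ^{\varepsilon}$, for a sign $\varepsilon$
depending on conventions. Also $s^{-1}Ps=Q$ and $s^{-1}Qs=P^{-1}$. Put
$R(x,y)=P^xQ^{\varepsilon y}$. Then
$\rho(\gamma)^{-1}R(v)\rho(\gamma)\sim R(\pm v\gamma)$ for $\gamma=S,T$, and
hence for all $\gamma$. So $W_a(\gamma)\sim P^{\pm m}Q^{\pm l}$ if $\gamma$
has bottom row $(m,l)$. Finally $P^m=1$, since $p|m$.
\end{proof}

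\begin{lem}\label{stab}
Let $B\subset A$ be the stabilizer of $X=X_k$.

(i) $|B|$ divides $d_k^2$.

(ii) If $p$ is odd and $\gamma\in\Gamma_0(p)$, then $|B|$ divides
$d_kW_k(\gamma)_{ii}$ for all $i$.
\end{lem}

\begin{proof}
(i) For $b\in B$ choose an isomorphism $X\cong X_b\otimes X$. It gives an
automorphism
\[
X^*\otimes X\cong X^*\otimes X_b^*\otimes X_b\otimes X\longrightarrow
X^*\otimes X,
\]
where the arrow is evaluation. This automorphism does not depend on the
choice, so we obtain an action of $B$ on $X^*\otimes X$. For $b\neq1$ its
trace is zero, because the partial trace over $X$ produces a morphism
between $\1$ and $X_b$. So the $B$-invariant subobject has dimension
$d_k^2/|B|$, and this is an algebraic integer.

(ii) Since $\theta_{bk}=\theta_k$, the double braiding of $X_b$ with $X$ is
$\theta_b^{-1}$. So $b\mapsto\theta_b$ is a character of $B$. It is trivial,
because $\theta_b=\theta_{b^{-1}}$ and $|B|$ is odd. Also $d_b=1$. Hence
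$\bigoplus_{b\in B}X_b$ is a commutative separable algebra with trivial
twist. Its modules form a spherical fusion category, and the free module
functor $F$ is a tensor functor preserving dimensions \cite{KO}. The spaces
\[
\Hom(FY,FY')=\bigoplus_{b\in B}\Hom(Y,X_b\otimes Y')
\]
are $B$-graded, compatibly with composition, tensor products and traces. The
part of trivial degree is $\Hom(Y,Y')$.

In particular $\End(FX)$ is a twisted group algebra of $B$. It has a
homogeneous basis $x_b$ with $x_b^p=1$ and $x_bx_{b'}=\beta(b,b')x_{b'}x_b$,
for an alternating bicharacter $\beta$. Let $B_1$ be a complement of the
radical of $\beta$, and write $|B_1|=e^2$. Then $\End(FX)$ is a product of
algebras of $e\times e$ matrices. The categorical trace vanishes on $x_b$
for $b\ne1$, so it is $d_k/|B|$ times the regular trace. Thus a simple
summand of $FX$ has dimension $d_ke/|B|$, and $|B|/e$ divides $d_k$.

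The dual of $X$ has the same stabilizer and dimension as $X$. By Proposition
\ref{ind} it therefore suffices to show that $e$ divides the trace of $E^l$
on $\mathcal H=\Hom(Z,X^{\otimes m})$, where $p|m$, $m>0$ and $\gcd(l,m)=1$.

The element $x_b\otimes x_b^{-1}$ has trivial degree, so it is an
automorphism of $X\otimes X$ in $\CC_V$. For $1\le j<m$ let $u_{b,j}$ be the
operator on $\mathcal H$ that applies it to the factors $j$ and $j+1$.
Naturality gives $Eu_{b,j}E^{-1}=u_{b,j-1}$ for $j\geq2$. Since $E^m$ is a
scalar, this rule defines $u_{b,j}$ for all $j\in\Z/m\Z$. As $m\ge3$, any
two indices can be shifted into $\{1,\dots,m-1\}$. It follows that
\[
u_{b,j}^p=1,\qquad u_{b,j}u_{b',j'}=\beta(b,b')^{C_{jj'}}u_{b',j'}u_{b,j},
\]
where $C_{jj'}$ is $2$ for $j=j'$, is $-1$ for $j=j'\pm1$, and is $0$
otherwise.

Let $\mathcal A$ be the $\Q(\zeta_p)$-algebra with these generators and
relations, where $b$ runs over a basis of $B_1$. It acts on $\mathcal H$,
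and $E$ induces the shift of indices. It is a twisted group algebra of
$B_1\otimes\F_p[z]/(z^m-1)$ with commutator form $\beta\otimes(2-z-z^{-1})$.
The quotient $H$ of this group by the radical of the form is isomorphic to
$B_1\otimes I$, where $I$ is the ideal generated by $(z-1)^2$. The fixed
vectors of the shift in $\F_p[z]/(z^m-1)$ are the multiples of
$(z^m-1)/(z-1)$. They lie in $I$, because $(z-1)^3$ divides $z^m-1$. So the
shift, and also its $l$-th power, has exactly $e^2$ fixed points on $H$.

Since $p$ is odd, every monomial in the generators has $p$-th power $1$. So
each simple factor of $\mathcal A$ is a matrix algebra over $\Q(\zeta_p)$,
with a basis of monomials indexed by $H$. Only the isotypic components of
$\mathcal H$ preserved by $E^l$ contribute to the trace. On such a component
$E^l=R_1\otimes R_2$, where $R_1$ acts on the simple module and $R_2$ on the
multiplicity space. We may scale both to have finite order. Then
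$|\tr R_1|^2$ is the trace of the $l$-th power of the shift on the simple
factor. This is the sum of a character over the group of fixed points in
$H$, so it is $0$ or $e^2$. By the Skolem--Noether theorem a multiple of
$R_1$ is defined over $\Q(\zeta_p)$, so a power of $\tr R_1$ lies in
$\Q(\zeta_p)$. This field has only one prime above $p$. Hence $\tr R_1$ is
zero or a unit times $e$. As $\tr R_2$ is an algebraic integer, $e$ divides
$\tr E^l$.
\end{proof}

\begin{thm}\label{tsc}
Let $V$ be primitive, and suppose that its group of simple currents contains
$A\cong(\Z/p\Z)^n$. Then
\[
n\le\frac{p}{p-1}\,\ct\quad\text{if $p$ is odd},\qquad
n\le4\ct\quad\text{if $p=2$}.
\]
\end{thm}

\begin{proof}
Fix $i$ and $\gamma\in\Gamma_0(p)$. We have
$W_{ak}(\gamma)=W_a(\gamma)W_k(\gamma)$. By Lemma \ref{diag},
$\psi(a)=d_aW_a(\gamma)_{ii}$ is a character of $A$. The orbit of an object
$X_k$ with stabilizer $B$ contributes
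\[
\Big(\sum_{a\in A}\psi(a)\Big)\frac{d_kW_k(\gamma)_{ii}}{|B|}
\]
to \eqref{tv}, and the first factor is $0$ or $|A|$. By Lemma \ref{stab}
this contribution is divisible by $|A|$ if $p$ is odd, and by $|A|^{1/2}$ if
$p=2$. Now apply Lemma \ref{key}, noting that $\hat p=p^{p/(p-1)}$.
\end{proof}

To treat automorphisms we need positivity to pass to fixed points. For
holomorphic $V$ this question is studied in \cite{Mo}. Let $G\subset\Aut(V)$
be a finite solvable group. Then $V^G$ is strongly rational \cite{Mi},
\cite{CM}. The $V^G$-submodules of $V$ generate a subcategory $\EE$
equivalent to ${\rm Rep}(G)$ \cite{Mc}. Induction is a ribbon functor from
the centralizer $\EE'$ of $\EE$ to $\CC_V$ \cite{CKM}.

\begin{lem}\label{pos}
If $V$ is positive and $G\subset\Aut(V)$ is finite and solvable, then $V^G$
is positive.
\end{lem}

\begin{proof}
For any strongly rational algebra, let $o$ be the index such that
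$s_{ko}/s_{0o}$ is the Frobenius--Perron dimension $\FP M^k$ for all $k$.
For $y>0$ we have
\[
\sum_k\FP(M^k)\chi_k(i/y)=\chi_o(iy)/s_{0o},
\]
and all terms are positive. So
$\chi_j(iy)=\sum_ks_{jk}\chi_k(i/y)=O(\chi_o(iy))$ as $y\to\infty$, and
$\lambda_o$ is the least conformal weight. In particular a positive algebra
has $o=0$ and $d_k=\FP M^k$.

By induction we may assume that $G$ has prime order $p$. Write
$V=\bigoplus_{a\in\Z/p\Z}U^a$ as a sum of eigenspaces, with $U=U^0=V^G$.
From now on the indices refer to $U$-modules. Induction preserves both kinds
of dimension, so $s_{ko}/s_{0o}=d_k$ for $M^k\in\EE'$. By \cite{Mu} this
means that $M^o\in\EE''=\EE$. So $M^o$ is one of the $U^a$, and
$\lambda_o\le0$ forces $o=0$. Thus all $\lambda_j\ge0$ and all $d_j\ge1$.

Let $\phi(t)=\sum d_j\dim M^j_0$, summed over those $j$ for which
$s_{U^1,j}/s_{0j}=\zeta_p^t$. A module with $t=0$ lies in $\EE'$ and so
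embeds in a $V$-module. Hence $\phi(0)=1$. Put
\[
\alpha_a=\lim_{y\to\infty}\frac{\chi_{U^a}(i/y)}{\chi_U(i/y)}
=\frac{\sum_t\zeta_p^{at}\phi(t)}{\sum_t\phi(t)} .
\]
Then $\alpha_a\ge0$, $\alpha_0=1$ and $\alpha_{-1}=\alpha_1$.

We claim that $\alpha_1>0$. Take $u\ne0$ of lowest weight $h$ in $U^1$, and
put $k=2h-1$. By self-duality there is a homogeneous $u'\in U^{-1}$ with
$u_ku'=\1$. The iterate formula gives
\[
{\rm id}=(u_ku')_{-1}=\sum_{j=0}^k(-1)^j\binom kj
\big(u_{k-j}u'_{j-1}+u'_{k-1-j}u_j\big).
\]
So $v\mapsto(u'_{j-1}v,u_jv)_{0\le j\le k}$ embeds $U$ in a finite sum of
copies of $U^{-1}$ and $U^1$, with bounded shifts of weight. This proves the
claim.

For $t\ne0$ we now get
$\phi(t)/\phi(0)=|\sum_a\zeta_p^{-at}\alpha_a|/\sum_a\alpha_a<1$. Since all
$d_j\ge1$, this forces $\phi(t)=0$. So $U$ is its only irreducible module of
weight $0$.
\end{proof}

\begin{thm}\label{taut}
Let $V$ be positive, with central charge $c$. A finite $p$-subgroup of
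$\Aut(V)$ is generated by at most $pc/(p-1)$ elements if $p$ is odd, and by
at most $4c$ elements if $p=2$. Every finite subgroup of $\Aut(V)$ is
generated by at most $4c+1$ elements.
\end{thm}

\begin{proof}
Let $G$ be a $p$-group whose least number of generators is $n$. Its
characters of order dividing $p$ form a group $(\Z/p\Z)^n$, and they give
simple currents of $V^G$. By Lemma \ref{pos}, $V^G$ is primitive with
$\ct=c$, so Theorem \ref{tsc} applies. For the last statement we use the
theorem of Guralnick \cite{G} and Lucchini \cite{Luc}: a finite group whose
Sylow subgroups are each generated by $n$ elements is generated by $n+1$
elements.
\end{proof}

If $c$ is an integer and $p>c+1$ is odd, the bound is $c$, and lattice
algebras attain it. Letting $p\to\infty$ shows that a torus of automorphisms
has dimension at most $c$, in agreement with \cite{DM}. The algebra
$L(\frac12,0)^{\otimes2c}$ has $(\Z/2\Z)^{2c}$ as its group of simple
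currents, and this group acts faithfully on $V_{A_1}^{\otimes c}$. So the
constant $4$ in Theorems \ref{tsc} and \ref{taut} is within a factor $2$ of
the best possible.

\section{Vertex operator algebras with few small weights}

In this section we bound $N(\CC_V)$ by means of the conformal weights below
$c/24$. The first lemma says that in a representation of large level,
eigenvectors belonging to different cusps are almost orthogonal. It plays
the role of a bound for Kloosterman sums.

\begin{lem}\label{orth}
Let $\pi$ be an irreducible unitary representation of $SL(2,\Z)$ whose
kernel is a congruence subgroup of level exactly divisible by $p^j$,
$j\ge1$. Let $P,P'$ be the projections onto two eigenspaces of $\pi(T)$,
possibly equal. If $\gamma$ has lower left entry $m\ne0$, then
$\|P'\pi(\gamma)P\|\le2|m|p^{-j/12}$.
\end{lem}

\begin{proof}
Each of $\pi,P,P'$ is a tensor product over the primes dividing the level.
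So we may assume that the level is $p^j$. Let $v$ and $v'$ be unit
eigenvectors of $T$ and of $T'=\gamma^{-1}T\gamma$. We must bound
$|\langle v,v'\rangle|$.

Suppose $j=1$. We may assume that $p\ge5$ and $p\nmid m$. In
$\pi\otimes\bar\pi$, let $\Pi,\Pi',\Pi_B,\Pi_G$ be the averages over
$\langle T\rangle$, $\langle T'\rangle$, the upper triangular group and
$SL(2,\F_p)$. The matrices with a given nonzero lower left entry form one
double coset of $\langle T\rangle$, which contains exactly one power of
$T'$. Hence
\[
\Pi\Pi'\Pi=\frac1p\Pi+\Big(1-\frac1{p^2}\Big)\Pi_G-\frac{p-1}{p^2}\Pi_B .
\]
The vectors $v\otimes\bar v$ and $v'\otimes\bar v'$ are fixed by $\Pi$ and
$\Pi'$ respectively, and $\dim\pi\ge(p-1)/2$. So
\[
|\langle v,v'\rangle|^4\le\|\Pi'(v\otimes\bar v)\|^2
\le\frac1p+\frac1{\dim\pi}\le\frac3{p-1},
\]
which is enough.

Suppose $j\ge2$, and put $k=\lfloor j/2\rfloor\ge j/3$. The group
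$K=\Gamma(p^{j-k})/\Gamma(p^j)$ is abelian. It is generated by the elements
\[
g_x=1+p^{j-k}\begin{pmatrix}-x_1x_2&x_1^2\\-x_2^2&x_1x_2\end{pmatrix},
\qquad x\in\Z^2 .
\]
A character of $K$ has the form $g_x\mapsto e^{2\pi iQ(x)/p^k}$ for a binary
quadratic form $Q$ modulo $p^k$. The forms that occur in $\pi$ are
conjugate, and they are nonzero modulo $p$ because the level is exactly
$p^j$.

Let $x$ be the first basis vector and $x'=\gamma^{-1}x$. Then $g_x$ and
$g_{x'}$ are powers of $T$ and $T'$. So the spectral measure $\omega$ of $v$
for $K$ is $T$-invariant and supported on forms with a fixed value
$Q(x)=\alpha$. The spectral measure of $v'$ is $T'$-invariant and supported
on forms with a fixed value $Q(x')=\alpha'$. By symmetry we may assume that
$\alpha$ divides $\alpha'$ in $\Z/p^k\Z$. Let $\Omega$ be the set of forms
occurring in $\pi$ that have both values. Then
$|\langle v,v'\rangle|^2\le\omega(\Omega)$, and it suffices to show that
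$\omega(\Omega)\le2m^2p^{-k/2}$.

Let $p^\nu$ be the exact power of $p$ dividing $m^2$. We may assume
$k>2\nu$. For $Q\in\Omega$ put $b=Q(x+x')-\alpha-\alpha'$. Since
$m\Z^2\subset\Z x+\Z x'$, the values of $m^2Q$ are integer combinations of
$\alpha,b,\alpha'$. So one of $\alpha,b$ is not divisible by $p^{\nu+1}$.
Now
\[
Q(T^tx')-\alpha'=t(\alpha m^2t-bm).
\]
If this vanishes modulo $p^k$, then $t(a_1t+a_0)\equiv0\pmod{p^{k-2\nu}}$,
where $a_0,a_1$ depend only on $Q$ and are not both divisible by $p$. One of
the two factors is then divisible by $p^{\lceil k/2\rceil-\nu}$. This holds
for a proportion at most $2p^{\nu-k/2}$ of all $t$. So at most this
proportion of any $T$-orbit lies in $\Omega$, as required.
\end{proof}

Let $\FF$ be the standard fundamental domain of $SL(2,\Z)$, and let $\FF_Y$
be the part with ${\rm Im}\,\tau\le Y$.

\begin{lem}\label{polar}
Let $\pi$ be a nontrivial irreducible unitary representation of $SL(2,\Z)$
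with congruence kernel. Let $f=\sum_{\nu\ge-\kappa/24}a_\nu q^\nu$ be
holomorphic on $\HH$, with $f|\gamma=\pi(\gamma)f$. Put
$f^-=\sum_{\nu<0}a_\nu q^\nu$ and $R^2=\sum_{\nu<0}\|a_\nu\|^2$. Then
$\|f-f^-\|\le C_0R$ on $\FF$, where $C_0$ depends only on $\kappa$.
\end{lem}

\begin{proof}
All implied constants depend only on $\kappa$. The vector $a_\nu$ lies in
the $e^{2\pi i\nu}$-eigenspace of $\pi(T)$, and each eigenspace receives at
most $1+\kappa/24$ terms of $f^-$. So
\begin{equation}\label{fminus}
\|f^-(x+iy)\|^2\le(1+\kappa/24)e^{\pi\kappa y/6}R^2 .
\end{equation}
Green's formula for the invariant function $\|f\|^2$ gives
\[
\int_{\FF_3}\|f'\|^2dx\,dy=-\pi\sum_\nu\nu\|a_\nu\|^2e^{-12\pi\nu}=O(R^2),
\]
since the terms with $\nu\ge0$ are nonpositive. The integrand is an
invariant form, and finitely many translates of $\FF_3$ cover a neighborhood
of $\FF_2$. By the mean value inequality, $\|f'\|=O(R)$ on $\FF_2$.

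The vector $v=f(i)$ therefore satisfies $\pi(S)v=v$ and
$\|\pi(T)v-v\|=O(R)$. By Selberg's theorem \cite{S}, $SL(2,\Z)$ has property
$(\tau)$ for congruence subgroups \cite{Lub}. That is, $\|v\|$ is at most an
absolute constant times $\|\pi(S)v-v\|+\|\pi(T)v-v\|$. So $\|f\|=O(R)$ on
$\FF_2$, and by \eqref{fminus} the same holds for $f-f^-$. On the region
$y\ge2$, the function $\|f-f^-\|$ is periodic, bounded and subharmonic. The
maximum principle completes the proof.
\end{proof}

\begin{thm}\label{tlevel}
For every $\kappa>0$ there is a constant $C(\kappa)$ with the following
property. Let $V$ be any strongly rational vertex operator algebra with
$\ct\le\kappa$, and let $\ell$ be the number of distinct conformal weights
of $V$ less than $c/24$. Then every prime power dividing the order $N_1$ of
$\rho(T)$ is at most $C(\kappa)\ell^{12}$.
\end{thm}

\begin{proof}
Decompose $\rho$ orthogonally into irreducible representations. The
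coefficient of $q^{\lambda_i-c/24}$ in the vector $\chi=(\chi_j)$ is
nonzero. So every eigenvalue of $\rho(T)$ occurs in a summand $\pi$ on which
the projection $f$ of $\chi$ is nonzero. It suffices to bound a prime power
$p^j$ exactly dividing the level of such a $\pi$. We use the notation of
Lemma \ref{polar}. That lemma shows $R\ne0$, and we scale $f$ so that $R=1$.

Let $P$ be the projection onto the sum of the eigenspaces of $\pi(T)$ that
contain a nonzero coefficient of $f^-$. There are at most $\ell$ of them. We
have $Pf^-=f^-$, and $\int_0^1\|Pf(x+iy)\|^2dx\ge1$ for all $y>0$.

Put $Y=3+\frac{2\pi}3C_0^2$. Modulo translations, the strip $1/Y\le y\le1/2$
is covered by sets $\gamma\FF_Y$, where $\gamma$ runs over a finite set
$\GG$ of representatives of distinct nontrivial cosets in
$\pm\langle T\rangle\backslash SL(2,\Z)$. The set $\GG$ depends only on
$\kappa$. Let $\varepsilon$ be the maximum of
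$\|P\pi(\gamma\delta^{-1})P\|$ over distinct $\gamma,\delta\in\GG\cup\{1\}$.
By Lemma \ref{orth},
\begin{equation}\label{eps}
\varepsilon\le C_1(\kappa)\,\ell\,p^{-j/12}.
\end{equation}
The Gram matrix of the operators $P\pi(\gamma)$, $\gamma\in\GG$, has norm at
most $1+|\GG|\varepsilon$. Also $\|P\pi(\gamma)f^-\|\le\varepsilon\|f^-\|$.
By Lemma \ref{polar} and \eqref{fminus}, on $\FF_Y$ we get
\[
\sum_{\gamma\in\GG}\|P\pi(\gamma)f\|^2
\le2(1+|\GG|\varepsilon)C_0^2+C_2(\kappa)\varepsilon^2 .
\]
The hyperbolic area of $\FF$ is $\pi/3$. Therefore
\[
Y-2\le\int_{1/Y}^{1/2}\!\int_0^1\|Pf\|^2\,\frac{dx\,dy}{y^2}
\le\frac{\pi}{3}\Big(2(1+|\GG|\varepsilon)C_0^2+C_2(\kappa)\varepsilon^2\Big).
\]
By the choice of $Y$, this bounds $\varepsilon$ from below by a positive
number depending only on $\kappa$. Now use \eqref{eps}.
\end{proof}

We can now prove the finiteness theorem.

\begin{thm}\label{tfin}
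Fix $\kappa$ and $\ell$. Consider the primitive strongly rational vertex
operator algebras with $\ct\le\kappa$ and at most $\ell$ distinct conformal
weights less than $c/24$. The number of their irreducible modules is
bounded. Their effective central charges form a finite set, and their module
categories fall into finitely many equivalence classes.
\end{thm}

\begin{proof}
By Theorem \ref{tlevel}, $N_1$ is bounded, and hence so is $N(\CC_V)$. Since
$\ct/24\in N_1^{-1}\Z$, there are finitely many values of $\ct$. Corollary
\ref{rank} bounds the number of irreducible modules. By \cite{BNRW} there
are only finitely many modular categories with a given number of simple
objects.
\end{proof}

Characters with distinct conformal weights are linearly independent. So the
theorem applies in particular when $\ct$ and the dimension of the span of
the characters are bounded. This is the setting of the classification by
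modular differential equations \cite{MMS}, in which many modules may share
one character. For positive algebras, the conclusion says that only finitely
many genera $(\CC_V,c)$ in the sense of H\"ohn \cite{Ho} occur.

We finally remark that the bound on $\ell$ cannot be omitted. The rank one
lattice algebras have $\ct=1$ and arbitrarily many modules. For them $\ell$
has the order of $\sqrt N$, so the exponent $12$ in Theorem \ref{tlevel}
cannot be lowered below $2$. We have not tried to optimize it.

\end{document}
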